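\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Saturation of Randomly Forced Waves for the\\ Fractional KdV and Whitham Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that randomly forced periodic solutions of the fractional KdV
  equations of negative order, and of the Whitham equation, saturate at an
  amplitude comparable to that of the highest wave, however weak the force is,
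  provided the viscosity is weaker still. For injection rate \(\eps\) and
  viscosity \(\nu\), every stationary solution has size
  \(\min\{(\eps/\nu)^{1/2}, 1 + \eps^{1/3}\}\). In the inviscid limit the mean
  velocity at the points where dissipation occurs is exactly the mean phase speed
  of the forced waves, and the increments obey a Phillips-type bound with the
  exponent of the highest cusp.
\end{abstract}

\section{Introduction}
Our subject is the part played by the highest wave in the dynamics of
\begin{equation}
  \label{eq:free}
  u_{t} + uu_{x} + Lu_{x} = 0, \qquad x \in \T = \R/2\pi\mathbb{Z},
\end{equation}
where \(L\) is a Fourier multiplier with real even symbol \(m\), so that \(m(k)\)
is the phase speed of a linear wave. The choice \(m(k) = |k|^{\alpha}\) with
\(\alpha \in (-1, 0)\) gives, up to a sign convention, the fractional
Korteweg-de Vries (KdV) equations studied in~\cite{Dahne}. We also cover all
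\(\alpha \leq -1\), including the Burgers-Hilbert equation, and the Whitham
equation, \(m(k) = \sqrt{\tanh(k)/k}\).

These equations have a highest traveling wave \(\varphi(x - ct)\), at whose crest
the velocity \(\varphi\) equals the wave speed \(c\). This was shown by Ehrnström
and Wahlén~\cite{EW} for the Whitham equation, by Hildrum and Xue~\cite{HX} for
\(\alpha \in (-1, 0)\) and by Dahne and Gómez-Serrano~\cite{DGS} for
\(\alpha = -1\). For \(\alpha \in (-1, 0)\) Dahne~\cite{Dahne} constructed a
highest wave with \(c - \varphi(x)\) asymptotic to an explicit multiple of
\(|x|^{-\alpha}\). See~\cite{EGV, Lien} for the cusp of the Whitham wave.

For the evolution it is known that suitable steep data break~\cite{Hur, OP}.
Entropy solutions past breaking, with bounds on their height, were obtained by
Bressan and Nguyen~\cite{BN} for \(\alpha = -1\), by Mæhlen and Xue~\cite{MX} for
smoother kernels and by Ftaka and Nguyen~\cite{FN} for singular integral sources.
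In these three works \(L\partial_{x}\) is bounded on \(L^{2}\), which excludes
\(\alpha \in (-1, 0)\) and the Whitham equation.

The physical interest of the highest wave comes from the belief that it also
governs unsteady seas. In Phillips' theory of wind waves~\cite{Ph58, Ph85} this
takes the form of three assertions. Forced waves grow until they are about as
steep as the highest wave, and no further. The excess is removed by breakers which
move at the phase speed. The small scales are limited by the geometry of the sharp
crest, independently of the forcing. To our knowledge no such statement has been
proved for a dispersive equation with breaking. We prove a version of all three
for
\begin{equation}
  \label{eq:main}
  du + (uu_{x} + Lu_{x})\,dt = \nu u_{xx}\,dt + \sqrt{\eps}\,dW,\qquad
  W = \sum_{k \geq 1}b_{k}\big(\beta_{k}(t)\cos kx + \tilde{\beta}_{k}(t)\sin kx\big),
\end{equation}
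with \(\eps, \nu > 0\) and \(u\) of mean zero. Here \(\beta_{k}, \tilde{\beta}_{k}\)
are independent Brownian motions. The real numbers \(b_{k}\) decay faster than any
power of \(k\) and are normalized by \(\sum b_{k}^{2} = 2\). It is allowed to
force a single wave number. The mean phase speed of the forced waves is
\begin{equation*}
  c_{*} = \frac{1}{2}\sum_{k \geq 1}b_{k}^{2}m(k).
\end{equation*}

The closest earlier results concern two other equations. For the Burgers equation,
\(L = 0\), the stationary state was constructed by E, Khanin, Mazel and
Sinai~\cite{EKMS} and estimated sharply by Boritchev~\cite{Bor}, see
also~\cite{BK}. By scaling, its size for small \(\nu\) is \(\eps^{1/3}\), which
vanishes with the force. For the two-dimensional Navier-Stokes equations
Kuksin~\cite{Kuk, KS} showed that the size is \((\eps/\nu)^{1/2}\), so that only
the scaling \(\eps \sim \nu\) has a nontrivial limit. We find that
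\eqref{eq:main} has a third regime between these two.

We assume that \(Lf = \int_{-\pi}^{\pi}K(y)f(\cdot - y)\,dy\), where \(K\) is real,
even, \(2\pi\)-periodic and \(C^{1}\) away from \(2\pi\mathbb{Z}\), and that for
some \(s \in (0, 1)\)
\begin{equation}
  \label{eq:K}
  |K'(y)| \leq A|y|^{s - 2},\qquad 0 < |y| \leq \pi.
\end{equation}
This holds with \(s = -\alpha\) for \(\alpha \in (-1, 0)\), with any \(s\) for
\(\alpha \leq -1\) and with \(s = 1/2\) for the Whitham equation. In all these
cases \(c_{*} > 0\). We write \(\av{f}\) for the mean over \(\T\) and
\(\|f\|_{p} = \av{|f|^{p}}^{1/p}\). A \emph{stationary solution} is a solution of
\eqref{eq:main} whose law is invariant under time shifts, with continuous paths
and finite moments of all orders in every Sobolev space. Such solutions exist, see
Appendix~\ref{sec:existence}. Constants \(c, C > 0\) may depend on \(K\), \(s\) and
\((b_{k})\), but never on \(\eps\), \(\nu\) or the solution.

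Our main result is the following.
\begin{theorem}
  \label{thm:main}
  Assume \eqref{eq:K} and \(c_{*} \neq 0\), and let
  \begin{equation*}
    U = \min\big\{(\eps/\nu)^{1/2},\ 1 + \eps^{1/3}\big\}.
  \end{equation*}
  There are \(C, \theta > 0\) such that for all \(\eps, \nu > 0\) every stationary
  solution of \eqref{eq:main} satisfies
  \begin{equation*}
    \E\|u\|_{\infty}^{2} \leq CU^{2},\qquad \E\|u\|_{2}^{-2\theta} \leq CU^{-2\theta}.
  \end{equation*}
  In particular, for \(0 < \delta < 1\) we have
  \(\delta U \leq \|u\|_{2} \leq \|u\|_{\infty} \leq U/\delta\) with probability at
  least \(1 - C\delta^{2\theta}\).
\end{theorem}
Throughout the range \(\nu \leq \eps \leq 1\) the amplitude is thus of order one,
the order of the highest wave, whatever the strength of the force. The next
theorem says where the injected \(L^{2}\) norm is lost.
\begin{theorem}
  \label{thm:speed}
  Assume \eqref{eq:K}. Every stationary solution satisfies
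  \(\E\av{\nu u_{x}^{2}} = \eps\) and
  \begin{equation}
    \label{eq:speed}
    \left|\frac{\E\av{u\cdot\nu u_{x}^{2}}}{\E\av{\nu u_{x}^{2}}} - c_{*}\right|
    \leq C\left(\frac{\nu U^{2}}{\eps}\right)^{s/2}.
  \end{equation}
  If \(\eps \leq 1\), \(0 < \eta < 1\) and \(\nu \leq c\eta^{2/s}\eps\), then
  \(\E\av{\nu u_{x}^{2}\mathbf{1}_{\{u > c_{*} - \eta\}}} \geq c\eta^{2}\eps\).
\end{theorem}
Across a viscous Burgers shock the mean of \(u\) with the weight \(\nu u_{x}^{2}\)
is the speed of the shock. The right-hand side of \eqref{eq:speed} vanishes as
\(\nu \to 0\), so the theorem is a statistical counterpart of the relation
\(\varphi(0) = c\) which defines the highest wave. Our third result bounds the
increments \(\delta_{h}u = u(\cdot + h) - u\).
\begin{theorem}
  \label{thm:increments}
  Assume \eqref{eq:K}. There is a constant \(C_{L}\), depending only on \(A\) and
  \(s\), such that every stationary solution satisfies
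  \begin{equation*}
    \E\av{(\delta_{h}u)^{4}} \leq C_{L}h^{4s} + C\eps(1 + \eps^{1/3})h,\qquad 0 < h \leq \pi.
  \end{equation*}
\end{theorem}
The first term does not depend on the force, and for \(\alpha \in (-1, 0)\) its
exponent \(s = -\alpha\) is that of the cusp in~\cite{Dahne}. The second has the
form of a contribution from shocks. As a consequence, every scaling
\(\nu \leq \eps \to 0\) produces a nontrivial stationary ensemble of free waves.
\begin{corollary}
  \label{cor:limit}
  Assume \eqref{eq:K} and \(c_{*} \neq 0\), and let \(u_{n}\) be stationary
  solutions with \(\nu_{n} \leq \eps_{n} \to 0\). Their laws are tight in
  \(L^{2}_{\mathrm{loc}}(\R \times \T)\). Every limit is invariant under time
  shifts and is concentrated on nonzero weak solutions of \eqref{eq:free} which
  satisfy \(|u| \leq C\) and conserve \(\av{u^{2}}\) and \(\av{uLu/2 + u^{3}/6}\).
  Moreover \(\E\|u\|_{2}^{-2\theta} \leq C\) and
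  \(\E\av{(\delta_{h}u)^{4}} \leq C_{L}h^{4s}\).
\end{corollary}
\begin{remark}
  The amplitude is determined only up to constants, which depend on the shape
  \((b_{k})\) of the force, and the period is fixed. We do not prove that the
  saturated waves are close to the highest wave itself, that
  Theorem~\ref{thm:increments} has a matching lower bound, or that the stationary
  law is unique.
\end{remark}
\begin{remark}
  For any smooth initial datum, the limit points of the time-averaged laws are
  laws of stationary solutions. The theorems therefore describe the long-time
  statistics of all solutions.
\end{remark}

The lower bound rests on the two conservation laws of \eqref{eq:free}, in the
spirit of Fjørtoft's argument for planar flows~\cite{Fj}. The force injects the
Hamiltonian and the momentum in the ratio \(c_{*}\), while small scales remove them
in the ratio \(u\). A small wave can therefore get rid of its momentum but not of
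its Hamiltonian, and it has to grow. That breakers remove energy and momentum in
the ratio of their speed is familiar in oceanography~\cite{Ph85}.

The main difficulty is to turn this into a statement about typical waves. We need
to know, uniformly in \(\nu\), that a solution which is small in \(L^{2}\) has no
tall narrow peaks. Oleinik's bound on \(u_{x}\), the basis of the theory for the
Burgers equation, is not available: \(L\partial_{x}\) has positive order and no
maximum principle, and the highest wave has \(\varphi' = +\infty\) on one side of
its crest. We work instead with second differences of the primitive of \(u\), by
the three-point method used for semiconcavity of viscosity solutions~\cite{IL}.

Section~\ref{sec:balance} collects properties of the kernel and the balance
relations. Section~\ref{sec:height} bounds the height and Section~\ref{sec:lower}
gives the lower bounds. The increments are treated in
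Section~\ref{sec:increments}, and the proofs are completed in
Section~\ref{sec:proofs}.

\section{The kernel and the balance relations}
\label{sec:balance}
For \(m(k) = |k|^{\alpha}\) the kernel is \(C_{-\alpha}/\pi\), where
\(C_{\sigma}(x) = \sum_{n \geq 1}n^{-\sigma}\cos nx\) is the Clausen function. For
\(0 < \sigma < 1\) it differs from
\(\Gamma(1 - \sigma)\sin(\pi\sigma/2)|x|^{\sigma - 1}\) by a function analytic in
\(|x| < 2\pi\), see~\cite[Section 3]{Dahne}. For \(\sigma \geq 1\) we have
\(|C_{\sigma}'(x)| \leq C/|x|\), from \(C_{1}(x) = -\log|2\sin(x/2)|\) and from
summation by parts when \(\sigma > 1\). The Whitham symbol differs from
\(|k|^{-1/2}\) by an exponentially decaying sequence. This verifies \eqref{eq:K} in
the examples.

We write \(\Delta_{h}f = f(\cdot + h) + f(\cdot - h) - 2f\).
\begin{lemma}
  \label{lemma:kernel}
  We have \(\|\Delta_{h}Lf\|_{\infty} \leq C_{0}h^{s}\|f\|_{\infty}\) for all
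  \(h > 0\), and \(|m(k)| \leq C|k|^{-s}\) for \(k \neq 0\).
\end{lemma}
\begin{proof}
  By \eqref{eq:K}, \(|K(y)| \leq C|y|^{s - 1}\). For \(h \leq 1\) we use this bound
  on \(|y| \leq 2h\) and \eqref{eq:K} elsewhere to get
  \(\int_{\T}|\delta_{h}K| \leq Ch^{s}\). For \(h \geq 1\) the same bound is
  trivial. The first claim follows, and the second is obtained by taking
  \(h = \pi/|k|\).
\end{proof}

The momentum, the Hamiltonian and their rates of dissipation are
\begin{equation*}
  M = \tfrac{1}{2}\av{u^{2}},\quad
  H = \av{\tfrac{1}{2}uLu + \tfrac{1}{6}u^{3}},\quad
  \D = \nu\av{u_{x}^{2}},\quad
  \D_{H} = \nu\av{u_{x}Lu_{x}} + \nu\av{uu_{x}^{2}}.
\end{equation*}
We let \(\mu = Lu + u^{2}/2\), which is the gradient of \(H\).
\begin{lemma}
  \label{lemma:balance}
  A stationary solution satisfies
  \begin{equation}
    \label{eq:balance}
    dM = (\eps - \D)\,dt + \sqrt{\eps}\av{u\,dW},\qquad
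    dH = (\eps c_{*} - \D_{H})\,dt + \sqrt{\eps}\av{\mu\,dW}.
  \end{equation}
  Hence \(\E\D = \eps\), \(\E\D_{H} = \eps c_{*}\) and
  \(\E\|u\|_{\infty}^{2} \leq C\eps/\nu\).
\end{lemma}
\begin{proof}
  The drift in \eqref{eq:main} is \(-\mu_{x} + \nu u_{xx}\), and
  \(\av{u\mu_{x}} = \av{\mu\mu_{x}} = 0\). Since
  \(\cos^{2}kx + \sin^{2}kx = 1\), the Itô corrections are
  \(\frac{\eps}{2}\sum b_{k}^{2} = \eps\) for \(M\) and
  \(\frac{\eps}{2}\sum b_{k}^{2}(m(k) + \av{u}) = \eps c_{*}\) for \(H\). This is
  \eqref{eq:balance}. Now take expectations and use
  \(\|u\|_{\infty} \leq C\|u_{x}\|_{2}\).
\end{proof}
The martingales \(\int\av{f\,dW}\) and \(\int\av{g\,dW}\) have covariation
\(\int Q(f, g)\,dt\), where
\begin{equation*}
  Q(f, g) = \sum_{k}b_{k}^{2}\big(\av{f\cos kx}\av{g\cos kx} + \av{f\sin kx}\av{g\sin kx}\big),
  \qquad |Q(f, g)| \leq \|f\|_{2}\|g\|_{2}.
\end{equation*}
All stochastic integrals below have mean zero, since stationary solutions have
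finite moments.

\section{Bounding the height}
\label{sec:height}
The quantity we estimate is
\begin{equation*}
  Y(u) = \frac{\|u\|_{\infty}^{1 + s}}{\|u\|_{2}^{s}},\qquad Y(0) = 0.
\end{equation*}
It controls the height and also rules out narrow peaks. Indeed, with
\(\gamma = s/(1 + s)\),
\begin{equation}
  \label{eq:Y}
  \|u\|_{2} \leq \|u\|_{\infty} \leq Y(u),\qquad
  \|u\|_{\infty} = Y(u)^{1 - \gamma}\|u\|_{2}^{\gamma}.
\end{equation}

\subsection{A deterministic estimate}
\begin{proposition}
  \label{prop:height}
  Let \(v \in C^{1}([0, \tau]; C^{\infty}(\T))\) and
  \(z \in C([0, \tau]; C^{\infty}(\T))\) have mean zero, put \(u = v + z\), and
  suppose that
  \begin{equation*}
    v_{t} + \big(\tfrac{1}{2}u^{2} + Lu\big)_{x} = \nu v_{xx},\qquad
    |z|, |z_{x}|, |z_{xx}| \leq \zeta.
  \end{equation*}
  Then \(Y(u(\tau)) \leq C(1 + \tau^{-1} + \zeta)\), with \(C\) depending only on
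  \(K\) and \(s\).
\end{proposition}
\begin{proof}
  Let \(\psi\) be a periodic primitive of \(v\), with its mean chosen so that
  \(\psi_{t} + u^{2}/2 + Lu = \nu\psi_{xx}\). Set
  \(Z(t, x, h) = \Delta_{h}\psi(t, x)\) and write \(f_{\pm} = f(t, x \pm h)\). Then
  \(Z_{x} = \Delta_{h}v\), \(Z_{h} = v_{+} - v_{-}\) and
  \begin{equation}
    \label{eq:Z}
    Z_{t} - \nu Z_{xx} + \tfrac{1}{4}(u_{+} - u_{-})^{2}
    = -\tfrac{1}{4}(u_{+} + u_{-} + 2u)(Z_{x} + \Delta_{h}z) - \Delta_{h}Lu.
  \end{equation}
  Let \(N = \sup_{0 \leq t \leq \tau}t\|u(t)\|_{\infty}\), which is finite, and put
  \begin{equation*}
    q(h) = a_{1}h + a_{2}h^{s/2},\qquad
    a_{1} = 8 + 2\tau\zeta + (8N\tau\zeta)^{1/2},\qquad a_{2} = (8C_{0}N\tau)^{1/2}.
  \end{equation*}
  We claim that
  \begin{equation}
    \label{eq:semiconcave}
    Z(t, x, h) \leq \omega(t, h) := \frac{hq(h)}{t}
    \qquad\text{for } 0 < t \leq \tau,\ x \in \T,\ h \geq 0.
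  \end{equation}

  Suppose not. As \(\psi\) is smooth, \(|Z|\) is at most a constant times
  \(\min\{1, h^{2}\}\). Hence \(Z \leq \omega\) when \(t\) is small, when \(h\) is
  large and when \(h = 0\). So \(Z - \omega\) has a positive maximum at a point
  with \(t > 0\) and \(h > 0\). There we have
  \begin{equation*}
    Z_{x} = 0,\qquad Z_{xx} \leq 0,\qquad Z_{h} = \omega_{h},\qquad
    Z_{t} \geq \omega_{t} = -hq/t^{2}.
  \end{equation*}
  Since \(a_{1} \geq 2\tau\zeta\),
  \begin{equation*}
    u_{+} - u_{-} \geq \omega_{h} - 2\zeta h
    \geq \frac{2a_{1}h + a_{2}h^{s/2}}{t} - 2\zeta h \geq \frac{q}{t}.
  \end{equation*}
  By Lemma~\ref{lemma:kernel}, the right-hand side of \eqref{eq:Z} at this point is
  at most \((N/t)(\zeta h^{2} + C_{0}h^{s})\). Multiplying by \(t^{2}\) gives
  \begin{equation*}
    \tfrac{1}{4}q^{2} - hq \leq N\tau(\zeta h^{2} + C_{0}h^{s}).
  \end{equation*}
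  But \(h \leq q/8\), so the left-hand side is at least
  \(q^{2}/8 \geq (a_{1}^{2}h^{2} + a_{2}^{2}h^{s})/8\). This contradicts the choice
  of \(a_{1}\) and \(a_{2}\) and proves \eqref{eq:semiconcave}.

  Let \(A_{h}^{+}f(x)\) and \(A_{h}^{-}f(x)\) be the averages of \(f\) over
  \([x, x + h]\) and \([x - h, x]\). Then
  \begin{equation*}
    A_{2h}^{+}v - A_{h}^{+}v = \frac{Z(t, x + h, h)}{2h},\qquad
    A_{h}^{-}v - A_{2h}^{-}v = \frac{Z(t, x - h, h)}{2h},
  \end{equation*}
  and both are at most \(q(h)/2t\). Summing over the scales \(2^{-j}h\),
  \(j \geq 1\), we obtain
  \begin{equation}
    \label{eq:averages}
    A_{h}^{+}v - \frac{Cq(h)}{t} \leq v \leq A_{h}^{-}v + \frac{Cq(h)}{t}.
  \end{equation}

  For \(h = 2\pi\) the averages vanish, and so
  \begin{equation*}
    N \leq C(a_{1} + a_{2}) + \tau\zeta
    \leq C\big(1 + \tau\zeta + (N\tau(1 + \zeta))^{1/2}\big).
  \end{equation*}
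  With \(R = 1 + \tau^{-1} + \zeta\) this gives \(N \leq C_{1}\tau R\). Hence
  \(\|u(\tau)\|_{\infty} \leq C_{1}R\) and \(a_{1} + a_{2} \leq C\tau R\). We now
  use \eqref{eq:averages} at \(t = \tau\) with \(h \leq 1\). Since
  \(|z - A_{h}^{\pm}z| \leq \zeta h\) and
  \(|A_{h}^{\pm}u| \leq (2\pi/h)^{1/2}\|u\|_{2}\),
  \begin{equation*}
    \|u(\tau)\|_{\infty} \leq Ch^{-1/2}\|u(\tau)\|_{2} + CRh^{s/2}.
  \end{equation*}
  If \(u(\tau) \neq 0\), the choice
  \(h = (\|u(\tau)\|_{2}/C_{1}R)^{2/(1 + s)} \leq 1\) gives
  \(\|u(\tau)\|_{\infty} \leq CR^{1 - \gamma}\|u(\tau)\|_{2}^{\gamma}\), which is
  the claim.
\end{proof}

\subsection{Moments}
Put \(V = 1 + \eps^{1/3}\). Besides the moments of \(Y\) we need its moments
weighted by the dissipation. It is essential that the latter keep the factor
\(\eps\).
\begin{lemma}
  \label{lemma:moments}
  For every \(p \geq 1\) a stationary solution satisfies
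  \begin{equation*}
    \E Y^{p} \leq C_{p}V^{p},\qquad \E[Y^{p}\D] \leq C_{p}V^{p}\eps.
  \end{equation*}
  Moreover \(\E(Y - C)_{+} \leq C\sqrt{\eps}\) for \(\eps \leq 1\).
\end{lemma}
\begin{proof}
  Let \(\tau = 1/V\) and \(\kappa = (\eps/V^{3})^{1/2} \leq 1\), so that
  \(\eps\tau = \kappa^{2}V^{2}\). Fix \(t_{0} \in [0, \tau]\) and let
  \begin{equation*}
    z(t) = \sqrt{\eps}\int_{t_{0}}^{t}e^{\nu(t - t')\partial_{x}^{2}}\,dW(t').
  \end{equation*}
  Integration by parts shows that
  \(|\int_{t_{0}}^{t}e^{-\nu k^{2}(t - t')}d\beta_{k}| \leq 4\sup_{[0, 2\tau]}|\beta_{k}|\)
  for \(t \leq 2\tau\). Therefore \(z\) and its first two derivatives are bounded by
  \(\kappa V\xi\), where
  \begin{equation*}
    \xi = 4\tau^{-1/2}\sum_{k}k^{2}|b_{k}|
    \Big(\sup_{[0, 2\tau]}|\beta_{k}| + \sup_{[0, 2\tau]}|\tilde{\beta}_{k}|\Big).
  \end{equation*}
  By Brownian scaling the law of \(\xi\) is independent of \(\eps\) and \(\nu\), and
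  all its moments are finite. Proposition~\ref{prop:height}, applied to
  \(v = u - z\) on \([t_{0}, t_{0} + \tau]\), gives
  \begin{equation}
    \label{eq:pathwise}
    Y(u(t)) \leq CV(1 + \kappa\xi),\qquad \tau \leq t \leq 2\tau.
  \end{equation}
  The first and the last claim follow by stationarity.

  Let \(J = \int_{\tau}^{2\tau}\D\,dt\), so that \(\E J = \eps\tau\). By
  \eqref{eq:balance},
  \begin{equation*}
    0 \leq J \leq M(\tau) + \eps\tau + \sqrt{\eps}\int_{\tau}^{2\tau}\av{u\,dW}.
  \end{equation*}
  The first claim, \(\eps\tau \leq V^{2}\) and the Itô isometry give
  \(\E J^{2} \leq CV^{4}\). Since \(\kappa \leq 1\), we also have
  \((1 + \kappa\xi)^{p} \leq C_{p}(1 + \kappa^{2}\xi^{p + 2})\). By stationarity,
  \eqref{eq:pathwise} and the Cauchy-Schwarz inequality,
  \begin{equation*}
    \tau\,\E[Y^{p}\D] \leq C_{p}V^{p}\big(\E J + \kappa^{2}\E[\xi^{p + 2}J]\big)
    \leq C_{p}V^{p}(\eps\tau + \kappa^{2}V^{2}) = 2C_{p}V^{p}\eps\tau.\qedhere
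  \end{equation*}
\end{proof}
Lemmas~\ref{lemma:balance} and~\ref{lemma:moments} together give
\begin{equation}
  \label{eq:upper}
  \E\|u\|_{\infty}^{2} \leq CU^{2}.
\end{equation}

\section{Lower bounds}
\label{sec:lower}
We split the range of \(\eps\) into \(I_{1} = (0, 1]\) and \(I_{2} = (1, \infty)\).
Dispersion matters only in \(I_{1}\).

\subsection{Bounds for \(I_{1}\)}
\begin{lemma}
  \label{lemma:I1}
  If \(c_{*} \neq 0\), there is \(\theta \in (0, 1/4)\) such that
  \(\E M^{-\theta} \leq C(1 + (\nu/\eps)^{\theta})\) for all \(\eps \in I_{1}\) and
  \(\nu > 0\).
\end{lemma}
\begin{proof}
  Let \(0 < \theta \leq \gamma/2\), \(r > 0\), \(\rho = r + M\) and
  \(X = \E\rho^{-\theta} < \infty\). The constants below do not depend on
  \(\theta\) or \(r\). We first record two estimates. Itô's formula for
  \(\rho^{1 - \theta}\) and stationarity give
  \begin{equation*}
    \E\big[\rho^{-\theta}(\eps - \D)\big]
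    = \frac{\theta\eps}{2}\,\E\big[\rho^{-\theta - 1}Q(u, u)\big] \geq 0,
  \end{equation*}
  that is,
  \begin{equation}
    \label{eq:weighted}
    \E[\rho^{-\theta}\D] \leq \eps X.
  \end{equation}
  Next, \eqref{eq:Y} and \(2\theta \leq \gamma\) give
  \(\|u\|_{\infty} \leq Y^{1 - 2\theta}\|u\|_{2}^{2\theta}\), so that
  \(\rho^{-\theta}\|u\|_{\infty} \leq 2(1 + Y)\). As \(V \leq 2\),
  Lemma~\ref{lemma:moments} shows that
  \begin{equation}
    \label{eq:peaks}
    \E\big[\rho^{-\theta}\|u\|_{\infty}(\eps + \D)\big] \leq C\eps.
  \end{equation}

  We now apply Itô's formula to \(H\rho^{-\theta}\). By stationarity,
  \begin{equation}
    \label{eq:lyapunov}
    \eps c_{*}X = \E[\rho^{-\theta}\D_{H}]
    + \theta\,\E\left[\rho^{-\theta}\left(
        \frac{H}{\rho}(\eps - \D) + \eps\frac{Q(u, \mu)}{\rho}
        - \eps\frac{1 + \theta}{2}\frac{HQ(u, u)}{\rho^{2}}\right)\right].
  \end{equation}
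  We have \(|H| + |Q(u, \mu)| \leq C(1 + \|u\|_{\infty})M\) and \(Q(u, u) \leq 2M\).
  By \eqref{eq:weighted} and \eqref{eq:peaks}, the absolute value of the last term
  in \eqref{eq:lyapunov} is therefore at most
  \begin{equation*}
    C\theta\,\E\big[\rho^{-\theta}(1 + \|u\|_{\infty})(\eps + \D)\big]
    \leq C_{2}\theta\eps X + C\eps.
  \end{equation*}
  For the first term, Lemma~\ref{lemma:kernel} shows that
  \(|m(k)| \leq |c_{*}|/4\) for all but finitely many \(k\). Hence
  \begin{equation*}
    |\D_{H}| \leq \tfrac{1}{4}|c_{*}|\D + C\nu M + \|u\|_{\infty}\D.
  \end{equation*}
  By Jensen's inequality and Lemma~\ref{lemma:balance},
  \(\nu\E[\rho^{-\theta}M] \leq \nu(\E M)^{1 - \theta} \leq C\eps(\nu/\eps)^{\theta}\).
  Using \eqref{eq:weighted} and \eqref{eq:peaks} once more and dividing by
  \(\eps\), we arrive at
  \begin{equation*}
    |c_{*}|X \leq \big(\tfrac{1}{4}|c_{*}| + C_{2}\theta\big)X
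    + C\big(1 + (\nu/\eps)^{\theta}\big).
  \end{equation*}
  Fix \(\theta\) with \(C_{2}\theta \leq |c_{*}|/4\), absorb the first term and let
  \(r \to 0\).
\end{proof}

\subsection{Bounds for \(I_{2}\)}
Here it is enough to follow one Fourier mode, by an occupation time argument of the
kind used in~\cite[Chapter 5]{KS}.
\begin{lemma}
  \label{lemma:I2}
  For \(\eps \in I_{2}\) and all \(\nu, r > 0\) we have
  \(\PP(\|u\|_{2} \leq r) \leq Cr/U\).
\end{lemma}
\begin{proof}
  Choose \(k\) with \(b_{k} \neq 0\) and let \(w = \av{u\cos kx}\). Then
  \(dw = B\,dt + \frac{1}{2}\sqrt{\eps}\,b_{k}\,d\beta_{k}\), with
  \(|B| \leq C(\|u\|_{2}^{2} + (1 + \nu)\|u\|_{2})\). For \(\eps > 1\) each of
  \(U^{3}\), \(U^{2}\) and \(\nu U^{2}\) is at most \(8\eps\), so \eqref{eq:upper}
  gives \(\E|B| \leq C\eps/U\). Take a convex \(g \in C^{2}(\R)\) with
  \(g'' = 1\) on \([-r, r]\) and \(|g'| \leq 2r\). Itô's formula and stationarity
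  give
  \begin{equation*}
    \tfrac{1}{8}\eps b_{k}^{2}\,\PP(|w| \leq r)
    \leq \tfrac{1}{8}\eps b_{k}^{2}\,\E g''(w) = -\E[g'(w)B] \leq Cr\eps/U.
  \end{equation*}
  The claim follows since \(|w| \leq \|u\|_{2}\).
\end{proof}

\section{Analysis of the increments}
\label{sec:increments}
We use the cubic functional
\begin{equation*}
  T_{h}(f) = \int_{0}^{h}\av{(\delta_{\ell}f)^{3}}d\ell.
\end{equation*}
For the Burgers equation its evolution is a classical Kármán-Howarth identity,
see~\cite{GP, GJO} for the use of such identities in regularity estimates. What
makes it useful here is that the dispersive term is expressed through \(T_{h}\)
itself. Expanding the cube gives
\begin{equation}
  \label{eq:cube}
  \av{(\delta_{\ell}f)^{3}} = 3\av{f^{2}\big(f(\cdot + \ell) - f(\cdot - \ell)\big)},
  \qquad T_{h}(f) = 3\av{f^{2}\Delta_{h}F}\quad\text{if } F' = f.
\end{equation}

\begin{lemma}
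  \label{lemma:identity}
  A stationary solution satisfies
  \begin{equation*}
    \frac{1}{2}\E\av{(\delta_{h}u)^{4}}
    = \int_{0}^{\pi}K'(y)\,\E T_{h}(\delta_{y}u)\,dy
    - 6\nu\int_{0}^{h}\E\av{\delta_{\ell}u\,(\delta_{\ell}u_{x})^{2}}d\ell.
  \end{equation*}
\end{lemma}
\begin{proof}
  Let \(f = \delta_{\ell}u\). We compute the drift of \(\av{f^{3}}\) term by term.
  Since \(\delta_{\ell}(uu_{x}) = uf_{x} + f\partial_{\ell}f\) and
  \(u_{x} = \partial_{\ell}f - f_{x}\), the nonlinearity contributes
  \begin{equation*}
    \av{u_{x}f^{3}} - 3\av{f^{3}\partial_{\ell}f} = -\tfrac{1}{2}\partial_{\ell}\av{f^{4}}.
  \end{equation*}
  The viscosity contributes \(-6\nu\av{ff_{x}^{2}}\). The Itô correction vanishes,
  because \((\delta_{\ell}\cos kx)^{2} + (\delta_{\ell}\sin kx)^{2}\) does not
  depend on \(x\) and \(\av{f} = 0\).

  As \(K\) is even, integration by parts gives
  \begin{equation*}
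    Lf_{x}(x) = -\int_{0}^{\pi}K'(y)\big(f(x + y) - f(x - y)\big)\,dy.
  \end{equation*}
  The boundary terms vanish by periodicity and because \(yK(y) \to 0\) as
  \(y \to 0\). By \eqref{eq:cube}, the dispersion thus contributes
  \begin{equation*}
    -3\av{f^{2}Lf_{x}} = \int_{0}^{\pi}K'(y)\av{(\delta_{\ell}\delta_{y}u)^{3}}dy.
  \end{equation*}
  The sum of the contributions has expectation zero. Integrating over
  \(\ell \in (0, h)\) gives the lemma.
\end{proof}

Let \(S(h) = \sup_{0 \leq \ell \leq h}\big(\E\av{(\delta_{\ell}u)^{4}}\big)^{1/4}\),
which is finite.
\begin{lemma}
  \label{lemma:T}
  For all \(y, h > 0\) we have
  \(\E|T_{h}(\delta_{y}u)| \leq 8\min\{y, h\}S(h)^{3}\).
\end{lemma}
\begin{proof}
  All norms in this proof are taken over both \(x\) and the probability space. For
  \(\ell \leq h\) the \(L^{3}\) norm of \(\delta_{y}\delta_{\ell}u\) is at most
  \(2S(h)\), which gives the bound \(8hS(h)^{3}\). If \(y \leq h\) we use
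  \eqref{eq:cube} with \(F = \int_{0}^{y}u(\cdot + y')\,dy'\), so that
  \begin{equation*}
    T_{h}(\delta_{y}u) = 3\int_{0}^{y}\av{(\delta_{y}u)^{2}\,\Delta_{h}u(\cdot + y')}dy'.
  \end{equation*}
  The \(L^{4}\) norm of \(\delta_{y}u\) is at most \(S(h)\), and the \(L^{2}\) norm
  of \(\Delta_{h}u\) is at most \(2S(h)\). This gives the bound \(6yS(h)^{3}\).
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The upper bound is \eqref{eq:upper}. For \(\eps \in I_{1}\) we have \(U \leq 2\)
  and \(U^{2} \leq \eps/\nu\), so that
  \(1 + (\nu/\eps)^{\theta} \leq CU^{-2\theta}\). The bound on the negative moment
  is then Lemma~\ref{lemma:I1}. For \(\eps \in I_{2}\) it follows by integrating
  Lemma~\ref{lemma:I2}, since \(2\theta < 1/2\). The last statement is Markov's
  inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
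  By Lemma~\ref{lemma:balance} we have \(\E\D = \eps\) and
  \begin{equation*}
    \E\av{u\cdot\nu u_{x}^{2}} - \eps c_{*} = -\nu\E\av{u_{x}Lu_{x}}.
  \end{equation*}
  Lemma~\ref{lemma:kernel} and interpolation give
  \begin{equation*}
    \nu|\av{u_{x}Lu_{x}}| \leq C\nu\|u\|_{2}^{s}\|u_{x}\|_{2}^{2 - s}
    \leq C(\nu M)^{s/2}\D^{1 - s/2}.
  \end{equation*}
  By Hölder's inequality and \eqref{eq:upper}, the expectation of this is at most
  \(C(\nu U^{2})^{s/2}\eps^{1 - s/2}\). This proves \eqref{eq:speed}.

  For the second claim, consider the probability measure
  \(\lambda(f) = \eps^{-1}\E\av{f\,\nu u_{x}^{2}}\). Under the stated assumptions
  \eqref{eq:speed} gives \(\lambda(u - c_{*} + \eta) \geq \eta/2\), while
  Lemma~\ref{lemma:moments} gives \(\lambda((u - c_{*} + \eta)^{2}) \leq C\). By the
  Cauchy-Schwarz inequality,
  \(\eta^{2}/4 \leq C\lambda(\mathbf{1}_{\{u > c_{*} - \eta\}})\).
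\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:increments}]
  By Lemma~\ref{lemma:T} and \eqref{eq:K}, the first term on the right in
  Lemma~\ref{lemma:identity} is at most
  \begin{equation*}
    8AS(h)^{3}\int_{0}^{\infty}y^{s - 2}\min\{y, h\}\,dy = \frac{8A}{s(1 - s)}h^{s}S(h)^{3}.
  \end{equation*}
  The second is at most \(48h\,\E[\|u\|_{\infty}\D] \leq C\eps Vh\), by
  Lemma~\ref{lemma:moments}. Both bounds increase with \(h\), so
  \begin{equation*}
    S(h)^{4} \leq \frac{16A}{s(1 - s)}h^{s}S(h)^{3} + C\eps Vh.
  \end{equation*}
  Young's inequality gives the theorem, with \(C_{L} = (16A/(s(1 - s)))^{4}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
  Fix \(T > 0\) and \(0 < \sigma < \min\{s, 1/4\}\). By
  Theorem~\ref{thm:increments}, \(\E\|u_{n}\|_{H^{\sigma}}^{2}\) is bounded. By
  \eqref{eq:main} and Lemma~\ref{lemma:moments}, the time derivative of
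  \(u_{n} - \sqrt{\eps_{n}}W\) is bounded in mean square in
  \(L^{2}(-T, T; H^{-2})\). Also \(\sqrt{\eps_{n}}W \to 0\) in mean square in
  \(L^{2}(-T, T; H^{1})\). Tightness follows from the Aubin-Lions lemma, and shift
  invariance passes to the limit.

  For a test function \(\chi\), the functional
  \(\iint u\chi_{t} + (u^{2}/2 + Lu)\chi_{x}\) is continuous on
  \(L^{2}_{\mathrm{loc}}\), and at \(u_{n}\) it tends to zero in probability. Every
  limit is therefore concentrated on weak solutions of \eqref{eq:free}.

  By \eqref{eq:balance} and Lemma~\ref{lemma:moments}, for \(|t|, |t'| \leq T\),
  \begin{equation*}
    \E|M(u_{n}(t)) - M(u_{n}(t'))| + \E|H(u_{n}(t)) - H(u_{n}(t'))|
    \leq C\big(\eps_{n}T + (\eps_{n}T)^{1/2}\big) \to 0.
  \end{equation*}
  By Skorokhod's theorem we may assume that a subsequence converges almost surely.
  Lemma~\ref{lemma:moments} then gives convergence in \(L^{3}\) of the product of
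  the probability space and \((-T, T) \times \T\). Hence \(M\) and \(H\) are
  constant for almost every \(t\) along the limit. The remaining bounds follow by
  Fatou's lemma from the last claim of Lemma~\ref{lemma:moments} and from
  Theorems~\ref{thm:main} and~\ref{thm:increments}. The finiteness of the negative
  moment shows that the limit is almost surely nonzero.
\end{proof}

\appendix

\section{Existence of stationary solutions}
\label{sec:existence}
For fixed \(\eps, \nu > 0\) the construction is the standard one for parabolic
equations with smooth additive noise~\cite{BK, KS}. We record the a priori
estimates, in which the constants may depend on \(\eps\) and \(\nu\).

The operator \(L\partial_{x}\) is skew-adjoint and commutes with \(\partial_{x}\),
so it drops out of the evolution of \(X_{n} = \|\partial_{x}^{n}u\|_{2}^{2}\). For
\(n = 0\) so does the nonlinearity, and Itô's formula gives
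\(\frac{d}{dt}\E X_{0}^{p} \leq -\nu\E X_{0}^{p} + C_{p}\). For \(n \geq 1\) the
commutator estimate and the Gagliardo-Nirenberg inequality give
\begin{equation*}
  |\av{\partial_{x}^{n}u\,\partial_{x}^{n}(uu_{x})}| \leq C\|u_{x}\|_{\infty}X_{n}
  \leq C\|u\|_{2}^{3 - a}\|\partial_{x}^{n + 1}u\|_{2}^{a},\qquad
  a = \frac{2n + 3/2}{n + 1} < 2.
\end{equation*}
By Young's inequality, the drift of \(X_{n}\) is at most
\(-\nu X_{n + 1} + C(1 + X_{0})^{q}\) for some \(q = q(n)\). Solutions with smooth
data are therefore global, and \(\sup_{t \geq 0}\E X_{n}^{p} < \infty\) for all
\(n\) and \(p\). Their time-averaged laws are tight in every Sobolev space. By the
Krylov-Bogolyubov argument, each limit point is the law of a stationary solution.

\end{document}
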